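\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\ko}{\mathcal O}
\newcommand{\kj}{\mathcal J}
\newcommand{\kc}{\mathcal C}
\newcommand{\ks}{\mathcal S}
\newcommand{\fc}{\mathfrak c}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}

\begin{document}
\title{The T-smoothness threshold for equisingular families of projective hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how many singular points of a given analytic type a hypersurface of degree $d$ in $\PP^n$, $n\geq3$, must have before its equisingular family can be obstructed.

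The answer is governed by the smooth curves lying on the singularity. If there is such a curve, the threshold is linear in $d$, and we find its lower asymptotic constant up to a factor $4$ in every dimension. For surfaces in $\PP^3$ we find this constant exactly.

If there is no such curve, as for the surface singularity $E_8$, the threshold is at least quadratic in $d$.

Both regimes are covered by one numerical criterion for T-smoothness, which holds for arbitrary isolated singularities and does not involve the dimension.
\end{abstract}
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Severi proved that the nodes of a plane curve can be kept or smoothed independently of one another. Examples of Segre, Wahl and Luengo show that this independence fails for other singularities (see the survey \cite{GLS2}). Locating the point at which it starts to fail is a basic problem of the theory of equisingular families. In this paper we study it for hypersurfaces of dimension at least two.

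Let $V_d(S_1,\ldots,S_r)$ be the scheme of hypersurfaces of degree $d$ in $\PP^n$, over $\C$, whose singular locus consists of $r$ points of analytic types $S_1,\ldots,S_r$. For a member $H$ one asks:
\begin{itemize}
\item \emph{T-smoothness problem:} Is the family smooth at $H$, of codimension equal to the sum of the Tjurina numbers $\tau(S_i)$?
\item \emph{Versality problem:} Do the hypersurfaces of degree $d$ induce a joint versal deformation of the singular points of $H$?
\end{itemize}
The two questions are equivalent. We call the family \emph{obstructed} if it has a member for which the answer is negative. For an analytic type $S$ in $n$ variables, the \emph{T-smoothness threshold} is
$$\rho(S,d):=\inf\{r \mid V_d(r\cdot S)\text{ is obstructed}\}.$$
Greuel, Lossen and Shustin \cite{GLS2} set the goal of finding criteria which are \emph{asymptotically proper}. Roughly, this means that for each type $S$ the criterion is sharp up to an absolute constant factor, for infinitely many $d$. If the factor is $1$, the criterion is \emph{asymptotically optimal}.

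The known results in the plane and in higher dimensions look quite different.

\begin{example}[\cite{GLS1,GLS2}]
The family $V_d(S_1,\ldots,S_r)$ is T-smooth at every irreducible plane curve of degree $d>5$ if $\sum(\tau(S_i)+1)^2\leq(d+3)^2$. So for irreducible plane curves, obstructions require quadratically many singular points.
\end{example}

\begin{example}\label{Known}
(a) (Du Plessis--Wall \cite{DPW}, Shustin--Tyomkin \cite{ST}; see also \cite{Dim}.) In any dimension, and for $d\geq5$, the family is T-smooth if
\begin{equation}\label{Lin}
\sum\tau(S_i)<4(d-1).
\end{equation}
(b) (Kloosterman \cite{Klo}.) For $d\geq8$ there are obstructed surfaces in $\PP^3$ with $4(d-1)$ nodes. The nodes form a complete intersection of multidegree $(1,4,d-1)$.
\end{example}

Thus the right-hand side of (\ref{Lin}) cannot be increased. This does not tell us the threshold of a given type, or even its order of growth. A. and D.~Gourevitch \cite{GG} described the local geometry of minimally obstructed families with one point $\sum x_i^{\alpha_i}=0$. They also showed that adding squares of new variables can change the geometry of a family, although it preserves the Tjurina algebra. We will see that adding squares can even change the order of growth of the threshold.

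\subsection{Main results and methods}

We attach to a singularity $\{f=0\}$ of type $S$ the number $a(S)$. It is the largest order of vanishing of the gradient of $f$ along a smooth curve germ contained in $\{f=0\}$, and it is $0$ if there is no such germ.

Our first result (Theorem \ref{Crit}) says that, in any dimension, $V_d(S_1,\ldots,S_r)$ is T-smooth if
$$\sum a(S_i)+3\Big(\sum\tau(S_i)^2\Big)^{1/2}\leq d .$$
Our second result (Theorem \ref{Obs}) constructs obstructed families for every analytic type with $a(S)>0$ in $n\geq3$ variables. Together they give
$$\frac1{a(S)}\leq\liminf_{d\to\infty}\frac{\rho(S,d)}d\leq\frac4{a(S)}\quad\text{if }a(S)>0,
\qquad\quad \rho(S,d)>\frac{d^2}{9\tau(S)^2}\quad\text{if }a(S)=0 .$$
So the criterion is asymptotically proper for all types that contain a smooth curve, and these are exactly the types with a linear threshold. We know of no earlier superlinear T-smoothness criterion for $n\geq3$.

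Our third result (Theorem \ref{Surf}) shows that for surfaces in $\PP^3$ the construction is asymptotically optimal. It gives the lower limit above exactly, in terms of local invariants of $S$.

Two questions are not settled here. We do not find the exact constant for $n\geq4$. Also, when $a(S)=0$ we prove that the order $d^2$ is attained only for the types $\sum x_i^{\alpha_i}$.

The method is to localize the obstruction on a curve of low degree, possibly non-reduced, and to apply duality on that curve. Using the Castelnuovo function for this purpose goes back, in the plane, to Davis \cite{Dav}, Barkats and \cite{GLS1}. The fact that a flat part of this function produces a curve in $\PP^n$ is due to Bigatti, Geramita and Migliore \cite{BGM}. Our obstructed families are modelled on Example \ref{Known}(b).

\subsection*{The structure of the paper}

Section \ref{Prelim} defines the invariants and collects the results that we quote. Section \ref{Main} states the theorems and gives examples. Sections \ref{PfCrit}, \ref{PfObs} and \ref{PfSurf} prove the criterion, the existence of obstructed families and the theorem on surfaces, respectively.

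\section{Preliminaries and notations}\label{Prelim}

\subsection{Notions of singularity theory}

Let $H=\{F=0\}\subset\PP^n$ be a hypersurface of degree $d$ with isolated singularities. The scheme $Z^{ea}(H)$ is defined by the Tjurina ideals $\langle f,\partial f/\partial x_1,\ldots,\partial f/\partial x_n\rangle$ of the local equations $f$ of $H$. Its length at a point of type $S$ is $\tau(S)$. By Euler's formula, its ideal sheaf is generated by the partial derivatives of the form $F$. We write $\kj_Z$ for the ideal sheaf of a subscheme $Z\subset\PP^n$.

\begin{theorem}[\cite{GrK}]\label{H1}
The following are equivalent:
\begin{enumerate}
\item[(a)] the equisingular family of $H$ is T-smooth at $H$;
\item[(b)] $|H|$ induces a joint versal deformation of the singular points of $H$;
\item[(c)] $h^1(\kj_{Z^{ea}(H)}(d))=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Finite determinacy; see \cite{GLS3}, Section I.2.2]\label{FD}
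If $f$ has type $S$ and $g-f$ vanishes to order at least $\tau(S)+2$, then $g$ has type $S$.
\end{theorem}

\subsection{Smooth curves on a singularity}

Smooth curves on surface singularities were studied in \cite{GL}. We need the following numerical invariants.

\begin{definition}
Let $f$ have type $S$. For a smooth curve germ $\gamma\subset\{f=0\}$ through the singular point, let $b(\gamma)=\min_i\ord_\gamma(\partial f/\partial x_i)$. We put $a(S):=\max_\gamma b(\gamma)$, and $a(S):=0$ if there is no such $\gamma$.
\end{definition}

The number $b(\gamma)$ is the length of the intersection of $\gamma$ with the Tjurina scheme. Hence $1\leq b(\gamma)\leq\tau(S)$, and $a(S)$ depends only on $S$.

For $n\geq3$ we write local coordinates as $x,y,z,w$, where $w=(w_1,\ldots,w_{n-3})$. For $j\geq1$ we use the ideals
$$I=\langle y,z,w\rangle,\qquad \fc_j=\langle z,\ y^{j+1},\ y^jw_k,\ w_kw_l\rangle .$$

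\begin{definition}\label{aj}
Let $n\geq3$. We denote by $a_j(S)$ the largest $b$ such that $S$ has an equation $f$ with
$$f\in\fc_j,\qquad \ord_x\frac{\partial f}{\partial z}(x,0,0,0)=b .$$
We put $a_j(S):=0$ if $S$ has no equation in $\fc_j$.
\end{definition}

For $n=3$ the condition reads $f=zA+y^{j+1}B$ with $\ord A(x,0,0)=b$. Geometrically, a smooth surface meets the singularity along a smooth curve $\gamma$ with multiplicity at least $j+1$, and $b(\gamma)=b$.

\begin{lemma}\label{a1}
$a(S)=a_1(S)\geq a_2(S)\geq\cdots$. Moreover, for every smooth germ $\gamma\subset\{f=0\}$ there are coordinates in which $\gamma$ is the $x$-axis and $f\equiv zx^{b(\gamma)} \pmod{I^2}$.
\end{lemma}
\begin{proof}
We have $\fc_{j+1}\subset\fc_j$, and in Definition \ref{aj} the $x$-axis is a germ $\gamma$ with $b(\gamma)=b$. Conversely, let $\gamma=\{v_1=\cdots=v_{n-1}=0\}$ have parameter $x$. Modulo $\langle v\rangle^2$ we have $f\equiv x^{b(\gamma)}\sum c_i(x)v_i$, with some $c_i(0)\neq0$. Take $z=\sum c_i(x)v_i$, and note that $\fc_1=\langle z\rangle+I^2$.
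\end{proof}

\subsection{The Castelnuovo function}

Let $R=\C[t_0,\ldots,t_n]$. Let $Z\subset\PP^n$ be a zero-dimensional scheme with saturated ideal $I_Z$, and let $h_1$ be a linear form that vanishes at no point of $Z$. The \emph{Castelnuovo function} $\kc_Z$ is the Hilbert function of $R/\langle I_Z,h_1\rangle$. It satisfies
$$\deg Z=\sum_{s\geq0}\kc_Z(s),\qquad h^1(\kj_Z(d))=\sum_{s>d}\kc_Z(s).$$
In particular, $h^1(\kj_Z(d))>0$ if and only if $\kc_Z(d+1)>0$.

\begin{lemma}\label{CI}
If $Z$ contains a complete intersection $Z'$ of multidegree $(d_1,\ldots,d_n)$ with $\sum(d_i-1)\geq d+1$, then $h^1(\kj_Z(d))>0$.
\end{lemma}
\begin{proof}
The function $\kc_{Z'}$ is positive in degree $\sum(d_i-1)$, and $H^1(\kj_Z(d))$ surjects onto $H^1(\kj_{Z'}(d))$.
\end{proof}

\begin{theorem}\label{Green}
Let $J\subset R$ be a homogeneous ideal and let $e\geq1$.

(a) (Green; see \cite{BH}, Section 4.2.) If $\dim(R/J)_e\leq e$, then $\langle J,h\rangle_e=R_e$ for a general linear form $h$. Consequently, multiplication by $h$ maps $(R/J)_s$ onto $(R/J)_{s+1}$ for all $s\geq e$.

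(b) (Bayer--Stillman \cite{BS}, Theorem 1.10.) Suppose that $J$ is generated in degrees at most $e$, and that linear forms $h_1,h_2$ satisfy
$$(J:h_1)_e=J_e,\qquad(\langle J,h_1\rangle:h_2)_e=\langle J,h_1\rangle_e,\qquad\langle J,h_1,h_2\rangle_e=R_e .$$
Then $J$ is $e$-regular. In particular, the scheme $Y$ defined by $J$ has $H^1(\kj_Y(s))=0$ for $s\geq e-1$.
\end{theorem}

\subsection{Duality on curves}

By a \emph{curve} in $\PP^n$ we mean a non-empty closed subscheme $\Gamma$ of pure dimension one without embedded points. It may be reducible or non-reduced. If $\Gamma$ has degree $k$, then by Gotzmann's theorem (\cite{BH}, Section 4.3) its Hilbert polynomial is $\sum_{i=1}^k(s+2-i)$ plus a non-negative constant. This gives the genus bound
\begin{equation}\label{Genus}
-2\chi(\ko_\Gamma)\leq k(k-3).
\end{equation}

We use the following standard properties of the dualizing sheaf $\omega_\Gamma$. For a coherent sheaf $\mathcal F$ on $\Gamma$ one has $\operatorname{Hom}(\mathcal F,\omega_\Gamma)=H^1(\mathcal F)^*$, and $\chi(\omega_\Gamma)=-\chi(\ko_\Gamma)$. The sheaf $\omega_\Gamma$ has no non-zero sections with finite support, and it has the same length as $\ko_\Gamma$ at each generic point. For a curve $\Gamma'\subset\Gamma$, the sheaf $\omega_{\Gamma'}$ is the subsheaf of $\omega_\Gamma$ annihilated by the ideal of $\Gamma'$.

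\begin{lemma}\label{Sub}
Let $\Gamma_0$ be a curve, let $Z\subset\PP^n$ be a finite scheme, possibly empty, and let $\varphi:\kj_Z\ko_{\Gamma_0}(d)\to\omega_{\Gamma_0}$ be a non-zero morphism. Then the annihilator of the image of $\varphi$ defines a curve $\Gamma\subset\Gamma_0$, and $\varphi$ induces an injection $\kj_Z\ko_\Gamma(d)\to\omega_\Gamma$ whose cokernel has finite length.
\end{lemma}
\begin{proof}
Locally $\ko_\Gamma$ embeds in a sum of copies of $\omega_{\Gamma_0}$, so $\Gamma$ is a curve. The image of $\varphi$ lies in $\omega_\Gamma$. Away from $Z$ the source of $\varphi$ is invertible, so there $\varphi$ has the same kernel as the surjection $\kj_Z\ko_{\Gamma_0}(d)\to\kj_Z\ko_\Gamma(d)$. Neither target has non-zero sections with finite support, so the kernels agree everywhere. The induced injection is bijective at the generic points, since the lengths are equal there.
\end{proof}

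\section{Main results}\label{Main}

We begin with the criterion.

\begin{theorem}\label{Crit}
Let $H\subset\PP^n$, $n\geq2$, be a hypersurface of degree $d$ whose singular points are isolated, of types $S_1,\ldots,S_r$. If
\begin{equation}\label{Cond}
\sum_{i=1}^ra(S_i)+3\Big(\sum_{i=1}^r\tau(S_i)^2\Big)^{1/2}\leq d,
\end{equation}
then $V_d(S_1,\ldots,S_r)$ is T-smooth at $H$.

Moreover, in the first sum it is enough to count the singular points that lie on an irreducible curve contained in $H$ of degree at most $(2\sum\tau(S_i))^{1/2}$.
\end{theorem}
The proof is in Section \ref{PfCrit}.

\medskip
For a finite collection $\ks$ of types, $m\cdot\ks$ denotes the collection in which every member is repeated $m$ times. A \emph{partition of $4$} is a sequence of positive integers $j_1,\ldots,j_s$ with sum $4$.

\begin{theorem}\label{Obs}
Let $n\geq3$.

(a) Let $j_1,\ldots,j_s$ be a partition of $4$ and let $N\geq1$. Let $\ks=\ks_1\sqcup\cdots\sqcup\ks_s$ be a collection of types such that, for each $i$, the numbers $a_{j_i}(S)$, $S\in\ks_i$, are positive and have sum $N$. Then $V_{mN+1}(m\cdot\ks)$ is obstructed for all large $m$.

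(b) Let $a=a(S)>0$. For large $d$, let $K$ be the integer with $1\leq K\leq a$ and $K\equiv d\pmod a$. Then $V_d(r\cdot S)$ is obstructed for $r=4K(d-K)/a$.

(c) Let $S$ be the type of $\sum x_i^{\alpha_i}$, where $\alpha_1\geq3$ and all $\alpha_i\geq2$. For large $d$ divisible by $\alpha_1\alpha_2$, the family $V_d(r\cdot S)$ is obstructed for $r=d^2/(\alpha_1\alpha_2)$.
\end{theorem}
The proof is in Section \ref{PfObs}.

\medskip
For surfaces, statement (a) has a converse, up to a bounded error.

\begin{theorem}\label{Surf}
For all $M$ and $\tau_0$ there is a constant $c_0$ with the following property. Let $H\subset\PP^3$ be a surface of degree $d$ with $r\leq Md$ singular points, of types $S_1,\ldots,S_r$ with $\tau(S_\nu)\leq\tau_0$. Suppose that its equisingular family is not T-smooth at $H$. Then there are a partition $j_1,\ldots,j_s$ of $4$ and disjoint subsets $\Lambda_1,\ldots,\Lambda_s\subset\{1,\ldots,r\}$ such that
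$$\sum_{\nu\in\Lambda_i}a_{j_i}(S_\nu)\geq d-c_0\qquad(i=1,\ldots,s).$$
\end{theorem}
The proof is in Section \ref{PfSurf}.

\begin{corollary}\label{Thr}
Let $S$ be an analytic type in $n\geq3$ variables, and write $a=a(S)$, $a_j=a_j(S)$ and $\tau=\tau(S)$.

(i) If $a=0$, then $\rho(S,d)>d^2/(9\tau^2)$ for all $d$.

(ii) If $a>0$, then for all large $d$
$$\frac{d-6\tau\sqrt d}{a}<\rho(S,d)\leq4(d-1).$$
For all large $d\equiv1\pmod a$ we have $\rho(S,d)\leq4(d-1)/a$.

(iii) If $a>0$ and $n=3$, then, with the convention $1/0=\infty$,
$$\liminf_{d\to\infty}\frac{\rho(S,d)}d=c(S):=\min\Big\{\frac4{a_1},\ \frac2{a_2},\ \frac1{a_1}+\frac1{a_3},\ \frac1{a_4}\Big\}.$$
\end{corollary}
\begin{proof}
If $V_d(r\cdot S)$ is obstructed, then $ra+3\tau\sqrt r>d$ by Theorem \ref{Crit}. This gives (i). Together with Theorem \ref{Obs}(b), it also gives (ii).

The number $c(S)$ is the minimum of $\sum1/a_{j_i}$ over the partitions of $4$. Indeed, the value at $(2,1,1)$ is the mean of the values at $(2,2)$ and $(1,1,1,1)$. Theorem \ref{Surf} with $M=4$ therefore gives $\rho(S,d)\geq c(S)(d-c_0)$ for large $d$. Conversely, take a minimizing partition and a common multiple $N$ of the $a_{j_i}$. Let $\ks_i$ consist of $N/a_{j_i}$ copies of $S$. Theorem \ref{Obs}(a) gives $\rho(S,d)\leq c(S)(d-1)$ for all large $d\equiv1\pmod N$.
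\end{proof}

\begin{example}[Quadratic thresholds]
Let $S$ be the type of $\sum x_i^{\alpha_i}$, where the exponents are pairwise coprime and $\alpha_i\alpha_j>\max_l\alpha_l$ for $i\neq j$. Such exponents exist for every $n$. Then $a(S)=0$. Indeed, on a smooth germ some coordinate has order $1$, so the least order of a term $x_i^{\alpha_i}$ is at most $\max\alpha_l$. If the sum vanished on the germ, this order would be attained twice, and so it would be divisible by some $\alpha_i\alpha_j$.

By Corollary \ref{Thr}(i) and Theorem \ref{Obs}(c), $0<\liminf\rho(S,d)/d^2<\infty$. For instance, a surface in $\PP^3$ whose singularities are $r$ points of type $E_8$ is unobstructed if $r\leq d^2/576$. Condition (\ref{Lin}) covers only $r<(d-1)/2$.
\end{example}

\begin{example}[Ordinary points]
For an ordinary $m$-fold point in $n\geq3$ variables, $a(S)=m-1$. Indeed, one blow-up shows that the singularity contains smooth curves, and the initial forms of the partial derivatives have no common zero in $\PP^{n-1}$. Hence $\liminf\rho(S,d)/d$ lies between $1/(m-1)$ and $4/(m-1)$, whatever $n$ is. For a cone, (\ref{Lin}) gives only the lower bound $4/(m-1)^n$.

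Now let $S$ be the cone over a smooth plane curve of degree $m\geq3$. Passing to initial forms in Definition \ref{aj}, we see that $a_j=m-1$ if some line meets the curve at a point with multiplicity at least $j+1$, and that $a_j=0$ otherwise. So $c(S)=1/(m-1)$ if some line has contact of order at least $5$. Otherwise $c(S)=2/(m-1)$, since the curve has a flex.
\end{example}

\begin{example}[Points $A_k$ on surfaces]
For $n=3$ we have $a_j(A_k)=\lfloor(k+1)/(j+1)\rfloor$. To see this, note that if $b\geq 1$ and $b(j+1)\leq k+1$, then $z(y+x^b)+y^{j+1}x^{k+1-b(j+1)}$ has type $A_k$. Conversely, if $\ord A(x,0,0)=b$, then a small perturbation of $A$ and $B$ turns $zA+y^{j+1}B=0$ into a surface with $b$ points $A_j$. For $A_k$ this requires a polynomial of degree $k+1$ with $b$ roots of multiplicity $j+1$. Thus
$$c(A_1)=4,\qquad c(A_2)=2,\qquad c(A_3)=\tfrac32,\qquad c(A_{5q-1})=\tfrac1q .$$
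Together with the previous example, this shows that both bounds $1/a(S)$ and $4/a(S)$ are attained.
\end{example}

\begin{remark}
The singularity $f+uv$ always contains the $u$-axis. So after two squares are added, every type has a linear threshold. For $E_8$ the threshold is at least quadratic in $\PP^3$ and linear in $\PP^4$.
\end{remark}

\subsection{Deformation theoretic meaning}

By Theorem \ref{H1}, the criterion is a local-to-global statement.

\begin{corollary}
Under condition (\ref{Cond}), arbitrary deformations of the singular points of $H$ over a common base germ are induced simultaneously by a deformation of $H$ among hypersurfaces of degree $d$. If $H$ contains no curve of degree at most $(2\sum\tau(S_i))^{1/2}$, the condition $9\sum\tau(S_i)^2\leq d^2$ is enough.
\end{corollary}

So the contrast between the plane and higher dimensions has a geometric cause. An irreducible plane curve contains no curve of smaller degree, while a surface may.

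\section{Proof of the T-smoothness criterion}\label{PfCrit}

\subsection{The structure of the proof}

We first show that an obstruction is carried by a curve $\Gamma$ of low degree $k$ which meets $Z^{ea}(H)$ in a scheme of length almost $kd$. B\'ezout's theorem then shows that, with $O(k^2)$ exceptions, each point of this scheme is a smooth point of $\Gamma_{red}$ on a component contained in $H$. The contribution of such a point is controlled by $a(S)$.

\subsection{The curve that carries the obstruction}

\begin{proposition}\label{Curve}
Let $Z\subset\PP^n$ be a zero-dimensional scheme of degree $\tau\leq d^2/4$ with $h^1(\kj_Z(d))>0$. Then there are a curve $\Gamma$ of degree $k\leq\sqrt{2\tau}$ and an injection $\kj_Z\ko_\Gamma(d)\to\omega_\Gamma$ whose cokernel has finite length. Moreover,
\begin{equation}\label{Long}
\deg(Z\cap\Gamma)\geq kd-k(k-3).
\end{equation}
\end{proposition}
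\begin{proof}
\emph{Step 1: a flat part of the Castelnuovo function.} Write $\kc=\kc_Z$, so that $\kc(d+1)\geq1$. By Theorem \ref{Green}(a), if $\kc(s)\leq s$ then $\kc$ is non-increasing from $s$ on. We claim that there is $e$ with
$$1\leq e\leq d,\qquad k_0:=\kc(e)=\kc(e+1)\leq e .$$
Otherwise, for every $0\leq s\leq d$ either $\kc(s)\geq s+1$ or $\kc(s)>\kc(s+1)$. Descending induction then gives $\kc(s)\geq\min\{s+1,d+2-s\}$ for $0\leq s\leq d+1$. Summing, we get $\tau\geq\lfloor(d+3)^2/4\rfloor$, a contradiction.

The same monotonicity gives $\kc(s)\geq s+1$ for $s<k_0$. Hence $k_0\leq\sqrt{2\tau}$.

\emph{Step 2: the base scheme in degree $e$.} Let $B=R/\langle I_Z,h_1\rangle$, and let $h_2$ be a general linear form. By Theorem \ref{Green}(a), $\langle I_Z,h_1,h_2\rangle_e=R_e$ and the map $h_2:B_e\to B_{e+1}$ is surjective. The two spaces have the same dimension, so this map is also injective.

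Let $J$ be the ideal generated by $(I_Z)_e$. Since $J\subset I_Z$ and $J_e=(I_Z)_e$, the three conditions of Theorem \ref{Green}(b) hold for $J$. Hence the scheme $Y\supset Z$ defined by $J$ has $H^1(\kj_Y(d))=0$.

The scheme $Y$ does not meet $\{h_1=h_2=0\}$. So $\dim Y\leq1$ and $Y\cap\{h_1=0\}$ is finite. By Theorem \ref{Green}(a) applied to $\langle J,h_1\rangle$, this intersection has length at most $k_0$.

\emph{Step 3: duality.} The exact sequence $0\to\kj_Y\to\kj_Z\to\kj_Z\ko_Y\to0$ shows that $H^1(\kj_Z\ko_Y(d))\neq0$. In particular $\dim Y=1$. Let $\Gamma_0$ be the curve obtained from $Y$ by removing its isolated and embedded points. Its degree is at most $k_0$. The surjection $\kj_Z\ko_Y\to\kj_Z\ko_{\Gamma_0}$ has a kernel of finite length, so $H^1(\kj_Z\ko_{\Gamma_0}(d))\neq0$. By duality there is a non-zero morphism $\kj_Z\ko_{\Gamma_0}(d)\to\omega_{\Gamma_0}$. Lemma \ref{Sub} gives the curve $\Gamma$ and the injection.

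The length of the cokernel is
$$\chi(\omega_\Gamma)-\chi(\kj_Z\ko_\Gamma(d))=\deg(Z\cap\Gamma)-kd-2\chi(\ko_\Gamma).$$
It is non-negative, so (\ref{Long}) follows from (\ref{Genus}).
\end{proof}

\subsection{Intersection with a polar}\label{Polar}

Let $H=\{F=0\}$ and $Z=Z^{ea}(H)$, and let $\Gamma$ be a curve of degree $k$ satisfying (\ref{Long}). For a branch $\beta$ of $\Gamma_{red}$ centered at a point of $Z$, let $v_\beta$ be the order of $\kj_Z$ on the normalization of $\beta$. Let $m_\beta$ be the generic multiplicity of $\Gamma$ along $\beta$.

Let $G=\sum c_i\,\partial F/\partial t_i$ be a general polar. The polars generate $\kj_Z$, so $G$ vanishes on no component of $\Gamma$ and has order $v_\beta$ on each $\beta$. Since $\Gamma$ has no embedded points, for $p\in Z\cap\Gamma$ we get
\begin{equation}\label{Local}
\ell_p:=\length\ko_{Z\cap\Gamma,p}\leq\length\ko_{\Gamma,p}/\langle G\rangle=\sum_{\beta\text{ at }p}m_\beta v_\beta .
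\end{equation}

Call a point of $Z\cap\Gamma$ \emph{exceptional} if it is a singular point of $\Gamma_{red}$, or if it lies on a component of $\Gamma_{red}$ not contained in $H$.

\begin{lemma}\label{Exc}
There are at most $\frac32k^2$ exceptional points.
\end{lemma}
\begin{proof}
Let $C$ be a component of $\Gamma_{red}$. Intersecting $C$ with $\{G=0\}$ gives $\sum_{\beta\subset C}v_\beta\leq d\deg C$.

Suppose that $C\not\subset H$. A local equation of $H$ vanishes at the center of $\beta$, and by the chain rule its derivative along $\beta$ has order at least $v_\beta$. So $F$ has order at least $v_\beta+1$ on $\beta$. Intersecting $C$ with $H$ gives $\sum_{\beta\subset C}(v_\beta+1)\leq d\deg C$.

Let $q$ be the number of points of $Z$ on components not contained in $H$. Adding these inequalities with multiplicities and using (\ref{Local}), we obtain $\deg(Z\cap\Gamma)\leq kd-q$. By (\ref{Long}), $q\leq k(k-3)$.

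Finally, a general projection to the plane shows that $\Gamma_{red}$ has at most $k(k-1)/2$ singular points.
\end{proof}

\subsection{Proof of Theorem \ref{Crit}}

Put $T=(\sum\tau(S_i)^2)^{1/2}$ and $Z=Z^{ea}(H)$. By (\ref{Cond}), $\deg Z\leq T^2\leq d^2/9$. Suppose that $h^1(\kj_Z(d))>0$, and take $\Gamma$ from Proposition \ref{Curve}. Its degree satisfies $k\leq\sqrt{2\deg Z}\leq\sqrt2\,T$.

At a point of type $S_i$ we always have $\ell_p\leq\tau(S_i)$. By Lemma \ref{Exc} and the Cauchy--Schwarz inequality, the exceptional points contribute at most $\sqrt{3/2}\,kT$ to $\deg(Z\cap\Gamma)$. At any other point of $Z\cap\Gamma$, the germ of $\Gamma_{red}$ is smooth and lies in $H$. There (\ref{Local}) gives $\ell_p\leq k\,a(S_i)$.

Dividing (\ref{Long}) by $k$, we get
$$d+3\leq k+\sqrt{3/2}\,T+\sum a(S_i)\leq3T+\sum a(S_i),$$
where the sum runs over the non-exceptional points of $Z\cap\Gamma$. Each of these lies on an irreducible curve in $H$ of degree at most $\sqrt{2\deg Z}$. This contradicts (\ref{Cond}), also in its refined form. So $h^1(\kj_Z(d))=0$, and Theorem \ref{H1} finishes the proof.\qed

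\section{Proof of the theorem on obstructed families}\label{PfObs}

\subsection{The structure of the proof}

We place the singularities on a line, with an equation of the least possible degree in the coordinate $u$ along the line. Then we replace $u$ by a polynomial of high degree. This multiplies the singular points, and it makes the degree in the other variables irrelevant. We arrange that the Tjurina scheme contains a complete intersection to which Lemma \ref{CI} applies.

Throughout this section $t\geq5$ is an integer such that $t\geq\tau(S)+2$ for all the types $S$ involved.

\subsection{A normal form along a line}

\begin{lemma}\label{NF}
Let $S_1,\ldots,S_q$ be types with $b_\nu:=a_j(S_\nu)>0$, and let $u_1,\ldots,u_q\in\C$ be distinct. Put $P(u)=\prod(u-u_\nu)^{b_\nu}$. Then there is a polynomial $g(u,y,z,w)\in\fc_j\cap I^2$ with $\deg_ug<\deg P$ such that, for each $\nu$, every germ at $(u_\nu,0,0,0)$ congruent to $zP(u)+g$ modulo $I^t$ has type $S_\nu$.
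\end{lemma}
\begin{proof}
At $(u_\nu,0,0,0)$ choose a germ $f_\nu\in\fc_j$ of type $S_\nu$ as in Definition \ref{aj}, with $x=u-u_\nu$. After multiplying $z$ by a unit depending on $u$, we have $f_\nu\equiv zP\pmod{I^2}$.

Suppose that for some $i\geq2$ we have $f_\nu\equiv zP+g\pmod{I^i}$ for all $\nu$, where $g\in\fc_j\cap I^2$ and $\deg_ug<\deg P$. Write
$$f_\nu-zP-g\equiv\sum_\mu c_{\nu\mu}(u)\,\mu\pmod{I^{i+1}},$$
where $\mu$ runs over the monomials of degree $i$ in $y,z,w$. Since $\fc_j$ is a monomial ideal, only monomials in $\fc_j$ are needed. By the Chinese remainder theorem, $c_{\nu\mu}=p_\mu+Ph_{\nu\mu}$. Here $p_\mu$ is a polynomial of degree less than $\deg P$ which does not depend on $\nu$, and $h_{\nu\mu}$ is holomorphic at $u_\nu$.

Apply to $f_\nu$ the coordinate change $z\mapsto z-\sum h_{\nu\mu}\mu$. It maps $\fc_j$ into itself. Since $f_\nu-zP\in I^2$, it changes $f_\nu$ by $-P\sum h_{\nu\mu}\mu$ modulo $I^{i+1}$. Replacing $g$ by $g+\sum p_\mu\mu$, we obtain the congruences modulo $I^{i+1}$.

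We continue until $i=t$ and apply Theorem \ref{FD}.
\end{proof}

\subsection{Proof of statement (a)}

For each $i$, apply Lemma \ref{NF} to $\ks_i$, with $j=j_i$ and with non-zero points $u_\nu$. We obtain a monic polynomial $P_i$ of degree $N$ and a polynomial $g_i$. Choose distinct numbers $y_1,\ldots,y_s$, and put
$$f_i=zP_i(u)+g_i(u,y-y_i,z,w),\qquad I_i=\langle y-y_i,z,w\rangle .$$
Choose polynomials $e_i(y)$ with $e_i\equiv\delta_{il}\pmod{(y-y_l)^t}$ for all $l$, and define
$$f=zu^N+\sum_{i=1}^se_i(y)\,(f_i-zu^N).$$
Then $f\equiv f_i\pmod{I_i^t}$, and $f-zu^N$ has degree less than $N$ in $u$. Hence for large $m$ the polynomial $f(x^m,y,z,w)$ has degree $d=mN+1$, and its only term of degree $d$ is $zx^{d-1}$.

Let $F_0$ be its homogenization with respect to a variable $t_0$. Let $F=F_0+F_1$, where $F_1$ is a general form of degree $d$ in the ideal
$$\Big\langle\prod_i(y-y_it_0),\,z,\,w\Big\rangle^t .$$
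We may assume that $d\geq4t$. By Bertini's theorem, $H=\{F=0\}$ is smooth outside the lines $L_i=\{y=y_it_0,\ z=w=0\}$.

These lines have a common point at infinity. There $\partial F/\partial z=x^{d-1}\neq0$, so $H$ is smooth at this point. On the affine part of $L_i$, the differential of the equation of $H$ is $P_i(x^m)\,dz$. It vanishes at $m$ points over each root of $P_i$. At these points $u=x^m$ is a local coordinate on $L_i$, so Lemma \ref{NF} gives the required types. Therefore $H\in V_d(m\cdot\ks)$.

Consider the plane quartic
$$\Gamma=\Big\{\prod_i(y-y_it_0)^{j_i}=0,\ z=w=0\Big\}.$$
We have $I^t\subset\fc_j$ for $j\leq4$. So for each $i$, the affine equation of $H$ lies in the ideal obtained from $\fc_{j_i}$ by replacing $y$ with $y-y_i$. Hence this equation, and all its partial derivatives except the one in $z$, vanish on the affine part of the scheme $\Gamma$. The scheme $\Gamma\cap\{\partial F/\partial z=0\}$ has no point at infinity, so it is contained in $Z^{ea}(H)$. It is a complete intersection of multidegree $(4,d-1,1,\ldots,1)$. By Lemma \ref{CI} and Theorem \ref{H1}, the family is not T-smooth at $H$.\qed

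\subsection{Proof of statement (b)}

Lemma \ref{NF}, with $j=q=1$ and $u_1=0$, gives an equation $zu^a+g$ of $S$ with $g\in I^2$ and $\deg_ug<a$. Put $m=(d-K)/a$. Choose general forms $U,Q,\Phi,W_1,\ldots,W_{n-3}$ of degrees $m,4,K,1,\ldots,1$. The curve $\Gamma=\{Q=\Phi=W=0\}$ is smooth, and $\{U=0\}$ meets it transversally in $4Km$ points, none of them on $\{t_0=0\}$.

Substitute $U,Q,\Phi,W$ for $u,y,z,w$. The form $\Phi U^a$ has degree $d$. For large $d$ every monomial of $g$ gives a form of smaller degree, and we multiply it by a power of $t_0$ to reach degree $d$. Add a general form of degree $d$ from $\langle Q,\Phi,W\rangle^t$, and call the result $F$.

By Bertini's theorem, $H=\{F=0\}$ is smooth outside $\Gamma$. Also $F\equiv\Phi U^a$ modulo the square of the ideal of $\Gamma$. So the singular points of $H$ are the $4Km$ points above. They have type $S$, since the dehomogenized forms $U,Q,\Phi,W$ are local coordinates there. Moreover $Z^{ea}(H)$ contains $\Gamma\cap\{U^a=0\}$, a complete intersection of multidegree $(4,K,d-K,1,\ldots,1)$. We conclude by Lemma \ref{CI} and Theorem \ref{H1}.\qed

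\subsection{Proof of statement (c)}

Let $U_1,U_2$ be general forms in $t_0,t_1,t_2$ of degrees $d/\alpha_1$ and $d/\alpha_2$. Put
$$F=U_1^{\alpha_1}+U_2^{\alpha_2}+\sum_{i\geq3}t_i^{\alpha_i}t_0^{d-\alpha_i}+F_1,$$
where $F_1$ is a general form of degree $d$ in $\langle t_3,\ldots,t_n\rangle^t$. By Bertini's theorem, $H=\{F=0\}$ is smooth outside the plane $\Pi=\{t_3=\cdots=t_n=0\}$. By the same theorem for the pencil spanned by $U_1^{\alpha_1}$ and $U_2^{\alpha_2}$, the curve $H\cap\Pi$ is smooth outside $\{U_1=U_2=0\}$. So $H$ has $d^2/(\alpha_1\alpha_2)$ singular points, and they have type $S$ by Theorem \ref{FD}.

The scheme $Z^{ea}(H)$ contains $\Pi\cap\{U_1^{\alpha_1-1}=U_2^{\alpha_2-1}=0\}$. Since $1/\alpha_1+1/\alpha_2<1$, we have $2d-d/\alpha_1-d/\alpha_2-2\geq d+1$ for large $d$. We conclude by Lemma \ref{CI} and Theorem \ref{H1}.\qed

\section{Proof of the theorem on surfaces}\label{PfSurf}

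\subsection{The structure of the proof}

We examine the non-reduced structure of the curve $\Gamma$ from Proposition \ref{Curve}. At all but boundedly many points, the Tjurina ideal becomes principal on $\Gamma$. From this we deduce that $\Gamma$ lies in a smooth surface near such a point, and then that $\Gamma\subset H$ as a scheme. A component of multiplicity $j$ then yields equations as in Definition \ref{aj}.

In this section $O(1)$ denotes a quantity bounded in terms of $M$ and $\tau_0$. We may assume that $d$ is large in terms of $M$ and $\tau_0$, since for $d\leq c_0$ the sets $\Lambda_i$ can be empty.

\subsection{Good points}

Let $Z=Z^{ea}(H)$, so that $\deg Z\leq M\tau_0d$. Take $\Gamma$ from Proposition \ref{Curve}, and $G$ as in Subsection \ref{Polar}. For large $d$ we have $k\leq\sqrt{2\deg Z}\leq d/2$. Then (\ref{Long}) gives $k\leq2M\tau_0$.

Consider the injections
\begin{equation}\label{Chain}
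\ko_\Gamma(1)\xrightarrow{\ G\ }\kj_Z\ko_\Gamma(d)\longrightarrow\omega_\Gamma .
\end{equation}
The cokernel of their composition has length $-2\chi(\ko_\Gamma)-k$. By (\ref{Genus}),
$$0\leq-2\chi(\ko_\Gamma)-k\leq k(k-4).$$
Hence $k\geq4$, and there are $O(1)$ possibilities for the Hilbert polynomial of $\Gamma$.

Call a point of $Z\cap\Gamma$ \emph{good} if it is not exceptional and both maps in (\ref{Chain}) are bijective at it. At a good point we have $\kj_Z\ko_\Gamma=\langle G\rangle$, and $G$ generates $\omega_\Gamma$.

At a zero of $G$ on $\Gamma$ which is not in $Z$, the first map is not surjective. With Lemma \ref{Exc}, this shows that only $O(1)$ zeros of $G$ on $\Gamma$ are not good. At each of them the length of $\ko_\Gamma/\langle G\rangle$ is at most $\tau_0+k(k-4)$.

For a good point $p$, let $b_p\leq\tau_0$ be the order of $G$ on $\Gamma_{red}$ at $p$. It equals $b(\gamma)$ for the germ $\gamma=(\Gamma_{red},p)$. By B\'ezout's theorem, every component $C$ of $\Gamma_{red}$ satisfies
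\begin{equation}\label{Sum}
\sum_{p\in C\text{ good}}b_p=d\deg C-O(1).
\end{equation}
In particular, the number of good points on each component tends to infinity with $d$.

\subsection{The local form of the curve}

\begin{lemma}
The curve $\Gamma$ has embedding dimension $3$ at only $O(1)$ points.
\end{lemma}
\begin{proof}
These points form a closed subset. Suppose that it contains a component $C$, and take a good point $p\in C$. By Lemma \ref{a1} there are coordinates at $p$ in which $C$ has ideal $I=\langle y,z\rangle$ and the equation of $H$ satisfies $f\equiv zx^b\pmod{I^2}$, where $b=b_p$.

Every equation of $\Gamma$ is singular at all points of $C$, so it lies in $I^2$. Since $\partial f/\partial x$ is a multiple of $G$ on $\Gamma$, we get
$$bzx^{b-1}\equiv hG\pmod{I^2}$$
for some $h$. Modulo $I$, the function $G$ is $x^b$ times a unit. Hence $h\in I$, and so $hG\in x^bI+I^2$. This is impossible, because $I/I^2$ is a free $\C\{x\}$-module with basis $y,z$.

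So the subset is finite. It is a fibre of a closed subset of the universal family over one of $O(1)$ Hilbert schemes. The finite fibres of a morphism of finite type between Noetherian schemes have bounded cardinality, and the lemma follows.
\end{proof}

We remove these points from the set of good points. This does not affect (\ref{Sum}). At a remaining good point, $\Gamma$ is a divisor in a smooth surface and has smooth reduction. So in suitable local coordinates
$$\Gamma=\{z=y^j=0\},\qquad \ko_{\Gamma,p}=\C\{x,y\}/\langle y^j\rangle,\qquad \ord G(x,0)=b_p,$$
where $j$ is the multiplicity of $\Gamma$ along the component through $p$. Comparing the lowest powers of $y$ gives, for $0\leq i<j$,
\begin{equation}\label{Div}
y^iv(x,y)\in G\,\ko_{\Gamma,p}\quad\Longrightarrow\quad x^{b_p}\text{ divides }v(x,0).
\end{equation}

\begin{lemma}\label{In}
The scheme $\Gamma$ is contained in $H$.
\end{lemma}
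\begin{proof}
Otherwise $F$ gives a non-zero section $\sigma$ of $\kj_Z\ko_\Gamma(d)\subset\omega_\Gamma$. By Lemma \ref{Sub}, its annihilator defines a curve $\Gamma_1\subset\Gamma$, and $\sigma$ induces an injection $\ko_{\Gamma_1}\to\omega_{\Gamma_1}$. By (\ref{Genus}), the cokernel has length $-2\chi(\ko_{\Gamma_1})\leq k^2$.

Let $p$ be a good point on $\Gamma_1$, and let $f$ be a local equation of $H$ at $p$. On $\Gamma$ we can write $f=y^iv(x,y)$, with $i<j$ and $v(x,0)\not\equiv0$. Both $f$ and $\partial f/\partial x=y^i\,\partial v/\partial x$ are multiples of $G$ on $\Gamma$. By (\ref{Div}), $x^{b_p}$ divides both $v(x,0)$ and its derivative. Since $b_p\geq1$, it follows that $x^{b_p+1}$ divides $v(x,0)$. Hence $f=y^ihG$ on $\Gamma$, with $h(x,0)\not\equiv0$ and $h(p)=0$.

At $p$, the curve $\Gamma_1$ is therefore defined in $\Gamma$ by $y^{j-i}$. So $\omega_{\Gamma_1}$ is generated by $y^iG$, and $\sigma=h\cdot y^iG$ is not a generator. Thus $\Gamma_1$ has at most $k^2$ good points. For large $d$ this contradicts (\ref{Sum}).
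\end{proof}

\begin{lemma}\label{Bound}
If a good point $p$ has type $S$ and lies on a component of multiplicity $j$, then $b_p\leq a_j(S)$.
\end{lemma}
\begin{proof}
For $j=1$ this is Lemma \ref{a1}. Let $j\geq2$. By Lemma \ref{In},
$$f=zA(x,y,z)+y^jB(x,y).$$
On the $x$-axis the only non-zero partial derivative of $f$ is $A$, so $\ord A(x,0,0)=b_p$. On $\Gamma$ we have $\partial f/\partial y=jy^{j-1}B$. By (\ref{Div}), $B(x,0)=h(x)A(x,0,0)$ for some holomorphic $h$.

Take $z'=z+y^jh(x)$ as a new coordinate. Then $f=z'A+y^j(B-hA)$, and $B-hA\in\langle y,z'\rangle$. So $f=z'A'+y^{j+1}B'$ with $A'(x,0,0)=A(x,0,0)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{Surf}}

Let $C$ be a component of $\Gamma_{red}$ along which $\Gamma$ has multiplicity $j$. By (\ref{Sum}) and the bound $b_p\leq\tau_0$, the good points of $C$ can be divided into $\deg C$ disjoint groups, each with $\sum b_p\geq d-O(1)$. Give each of these groups the label $j$. By Lemma \ref{Bound}, the sum of the invariants $a_j$ over such a group is at least $d-O(1)$.

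Do this for all components. The groups are disjoint, since good points are smooth points of $\Gamma_{red}$. Their labels add up to $k\geq4$. Discard some groups and lower some labels, so that the remaining labels form a partition of $4$. By Lemma \ref{a1}, lowering a label does not decrease the corresponding sum. The remaining groups are the required sets $\Lambda_i$.\qed

\end{document}
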